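\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Rect}{Rect}
\newcommand{\SST}{\mathrm{SST}_n}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\sq}[4]{\begin{array}{|c|c|}\hline \rule{0pt}{10pt}#1&#2\\\hline \rule{0pt}{10pt}#3&#4\\\hline\end{array}}

\begin{document}

\title[A Newell--Littlewood rule in arbitrary rank]
{A crystal Newell--Littlewood rule of types $B_n$, $C_n$, and $D_n$ in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the stable region, tensor product multiplicities of types $B_n$, $C_n$, and $D_n$ count triples of Littlewood--Richardson (LR) tableaux, and Hiroshima realized this count by a map on crystals. We remove the stability hypothesis. In type $C_n$ we prove that, for all dominant weights, his map identifies the LR crystal with the triples on which an explicit chain statistic is at most $n$. In types $B_n$ and $D_n$ we identify the LR crystal, again for all dominant weights and including spin weights, with an explicit set of triples for the doubled weights.
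\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be one of $B$, $C$, $D$, and let $d_{\mu\nu}^{\lambda}(X_n)$ be the multiplicity of $V(\lambda)$ in the tensor product $V(\mu)\otimes V(\nu)$ of finite-dimensional irreducible modules of type $X_n$. It is the cardinality of a subset of the crystal of $V(\nu)$, called the Littlewood--Richardson (LR) crystal~\cite{N}. Write $\mathcal P_n$ for the set of partitions $\lambda$ of length $l(\lambda)\le n$. If $\lambda,\mu,\nu\in\mathcal P_n$ lie in the stable region $l(\mu)+l(\nu)\le n$, the multiplicity equals the Newell--Littlewood number
\begin{equation}\label{eq:NL}
N_{\mu\nu}^{\lambda}=\sum_{\xi,\zeta,\eta\in\mathcal P_n}c_{\xi\zeta}^{\lambda}c_{\zeta\eta}^{\mu}c_{\eta\xi}^{\nu},
\end{equation}
where the $c$'s are LR coefficients. Hiroshima~\cite{Hir} lifted this equality to crystals. He constructed a map $\Phi$ on symplectic tableaux which, in the stable region, matches the LR crystal of type $C_n$ with the triples counted by Eq.~\eqref{eq:NL}, and he showed that the LR crystals of the three types agree there. For general weights the equality fails, and the modification rules~\cite{Kin,KT} repair it only at the cost of signs.

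Here we treat all ranks and all dominant weights. A triple is encoded by one semistandard tableau $S$ of shape $\nu$ in the letters $1\prec\dots\prec n\prec\bar n\prec\dots\prec\bar1$. Let $\hgt(S)$ be the maximum of $|c|+m(c)-1$ over the strictly increasing subwords $c$ of its reading word, where $m(c)$ is the smallest number occurring in $c$, with or without a bar. We prove that $\Phi$ maps the LR crystal of type $C_n$ bijectively onto the triples with $\hgt(S)\le n$. In particular,
\[
d_{\mu\nu}^{\lambda}(C_n)=\#\{\text{triples $S$ counted by Eq.~\eqref{eq:NL}}\mid \hgt(S)\le n\}
\qquad(\lambda,\mu,\nu\in\mathcal P_n).
\]
In types $B_n$ and $D_n$ the multiplicity can exceed $N_{\mu\nu}^\lambda$, so no subset of these triples can serve. We obtain bijections with explicit sets of triples for the doubled weights instead. In type $D_n$ the weight $\zeta$ may have negative entries, and we show that this cannot be avoided by a map independent of $\lambda$ and $\mu$.

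Positive rules in every rank are given by~\cite{N} and by the polytopes of Berenstein and Zelevinsky~\cite{BZ}, but they do not have the form of Eq.~\eqref{eq:NL}. Other stable formulas have been extended without signs: the restriction from $GL_N$ to $Sp_N$ by Sundaram, Kwon, and Lecouvey--Lenart~\cite{Sun,Kwo,LL}, and the restriction to $O_N$ by Jang--Kwon and Frohmader~\cite{JK,Fro}. For tensor products, the Pieri rules of~\cite{Sun,Oka} cover the case where $\nu$ is a row or a column. We know of no earlier extension of Eq.~\eqref{eq:NL} of this kind to arbitrary weights. Our method is to factor $\Phi$ into exchanges of two letters. These are the local rules of Fomin's growth diagrams and of the skew Robinson--Schensted correspondence~\cite{SS}, and they also occur in Lee's crystal on King tableaux~\cite{Lee}. The statistic $\hgt$ is modelled on the crossing number of~\cite{CDDSY}. For the orthogonal types we use Kashiwara's similarity of crystals~\cite{Kas}, as Lecouvey does in~\cite{Lec}. The proofs do not rely on the theorems of~\cite{Hir}.

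Section~\ref{sec:crystal} fixes the notation for crystals and triples. Section~\ref{sec:words} studies the exchanges and proves a formula of Greene type for them. The result for type $C_n$ (Theorem~\ref{thm:C}) is stated in Section~\ref{sec:main1} and reduced to two propositions, which are proved in Sections~\ref{sec:Phi} and~\ref{sec:Psi}. Section~\ref{sec:main2} contains the results for types $B_n$ and $D_n$ (Theorems~\ref{thm:B} and~\ref{thm:D}) and compares the three types.

\section{Crystals of $C_n$-type}\label{sec:crystal}

\subsection{Words and tableaux}

Let $\mathscr C_n=\{1\prec\dots\prec n\prec\bar n\prec\dots\prec\bar1\}$. The letters $a$ and $\bar a$ have \emph{index} $a$ and weights $\epsilon_a$ and $-\epsilon_a$, respectively. For a word $w$, let $w^+$ and $w^-$ be the subwords of its unbarred and of its barred letters. Let $\SST(\nu)$ be the set of semistandard tableaux of shape $\nu$ on $\mathscr C_n$. A tableau of given shape is identified with its far-eastern reading: the columns are read from right to left, each from top to bottom. We write $Y_\nu$ for the tableau whose $i$-th row is filled with $i$, and $\Rect$ for rectification.

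The Kashiwara operators of type $C_n$ act on words by the signature rule. For $1\le i<n$, the letters $i,\overline{i+1}$ have sign $+$, and $i+1,\bar i$ have sign $-$. For $i=n$, the letter $n$ has sign $+$ and $\bar n$ has sign $-$. Cancelling pairs $+-$ repeatedly leaves the reduced signature $-^{\varepsilon_i}+^{\varphi_i}$. The operator $\tf_i$ changes the letter of the leftmost surviving $+$, by $i\mapsto i+1$ or $\overline{i+1}\mapsto\bar i$ if $i<n$, and by $n\mapsto\bar n$ if $i=n$. Its partial inverse is $\te_i$.

For $i<n$, let $\tf_i^{\pm}$ apply $\tf_i$ to the subword $w^\pm$ alone. The operators $\tf_i^+,\tf_i^-,\tf_n$ and their partial inverses are the Kashiwara operators of type $A_{2n-1}$ for the ordered alphabet $\mathscr C_n$. We call them \emph{type $A$ operators}. The following facts are standard~\cite{F,KN}.
\begin{itemize}
\item Type $A$ operators preserve $\SST(\nu)\sqcup\{0\}$ and commute with rectification. The only unbarred tableau of shape $\nu$ with $\varepsilon_i=0$ for all $i<n$ is $Y_\nu$.
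\item The crystal $\mathcal B^C(\nu)$ of type $C_n$ is the connected component of $Y_\nu$. It consists of the Kashiwara--Nakashima (KN) tableaux, which form a subset of $\SST(\nu)$. Every semistandard tableau in which no column contains an index twice is a KN tableau.
\end{itemize}

\subsection{LR crystals and triples}

Let $\mathcal B^X(\nu)$ be the crystal of type $X_n$ with highest weight $\nu$. The LR crystal is
\[
\mathbf B^X(\nu)_\mu^\lambda=\{b\in\mathcal B^X(\nu)\mid \wt(b)=\lambda-\mu,\ \varepsilon_i(b)\le\langle\alpha_i^\vee,\mu\rangle\ (1\le i\le n)\}.
\]
Here $\langle\alpha_i^\vee,\mu\rangle=\mu_i-\mu_{i+1}$ for $i<n$, while $\langle\alpha_n^\vee,\mu\rangle$ is $2\mu_n$, $\mu_n$, and $\mu_{n-1}+\mu_n$ in types $B_n$, $C_n$, and $D_n$, respectively.

\begin{df}
Let $\nu\in\mathcal P_n$, and let $\lambda,\mu\in\mathbb Z^n$ be weakly decreasing. Set
\[
\mathbf N(\nu)_\mu^\lambda=\{S\in\SST(\nu)\mid \wt(S)=\lambda-\mu,\ \varepsilon_i(S^-S^+)\le\mu_i-\mu_{i+1}\ (i<n)\}.
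\]
For $S$ in this set, let $\xi$ be the shape of $S^+$, let $\eta$ be the shape of $\Rect(S^-)$, and let $\zeta=\mu+\wt(S^-)$.
\end{df}

By the tensor product rule, the inequalities say that $\Rect(S^-)$ lies in the LR crystal of type $A_{n-1}$ leading from $\mu$ to $\zeta$, and that $S^+$ lies in the one leading from $\zeta$ to $\lambda$. Exactly $c^\nu_{\eta\xi}$ tableaux of shape $\nu/\xi$ have a given rectification of shape $\eta$~\cite{F}. So the number of $S$ with given $\xi,\zeta,\eta$ is $c_{\xi\zeta}^{\lambda}c_{\zeta\eta}^{\mu}c_{\eta\xi}^{\nu}$, where the $c$'s are tensor product multiplicities of $GL_n$. For $\lambda,\mu\in\mathcal P_n$, the triples counted by Eq.~\eqref{eq:NL} are therefore the $S\in\mathbf N(\nu)_\mu^\lambda$ with $\zeta_n\ge0$.

\section{Exchanges and chains}\label{sec:words}

From now on a word may contain letters $a,\bar a$ with any $a\in\mathbb Z$. Letters outside $\mathscr C_n$ have no sign. An \emph{exchange} replaces two adjacent letters as follows:
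\begin{equation}\label{eq:move}
a\,\bar b\longmapsto\bar b\,a\quad(a\ne b),\qquad a\,\bar a\longmapsto\overline{a-1}\,(a-1).
\end{equation}
This is a bijection from the words $a\bar b$ to the words $\bar ba$. It preserves weights and never raises an index. Two exchanges applicable to the same word involve disjoint positions, so they commute. Hence repeated exchanges bring every word to a unique \emph{normal form}, in which the barred letters precede the unbarred ones.

\begin{lem}\label{lem:move}
Exchanges commute with $\te_i$ and $\tf_i$ for $1\le i<n$. On words with all indices at most $n$, they also preserve $\varepsilon_n$ and $\varphi_n$.
\end{lem}

\begin{proof}
By the tensor product rule, we may consider words of length two. The $i$-string $i\,\overline{i+1}\to(i+1)\,\overline{i+1}\to(i+1)\,\bar i$ is sent to the $i$-string $\overline{i+1}\,i\to\bar i\,i\to\bar i\,(i+1)$. The words $i\,\bar i$ and $(i+2)\,\overline{i+2}$ have empty reduced $i$-signature, and so do their images. In the remaining cases, either no signed letter is involved or a single signed letter is transposed with an unsigned one. This proves the first claim. For the second, an exchange either leaves the $n$-signature unchanged or deletes from it the pair $+-$ coming from $n\,\bar n$.
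\end{proof}

\begin{df}\label{df:chain}
Let $z$ be a word with positive indices. A \emph{chain} of $z$ is a nonempty subword $c$ which is strictly increasing for $1\prec2\prec\dots\prec\bar2\prec\bar1$. Let $|c|$ be its length and $m(c)$ its smallest index. The \emph{height} of $z$ is
\[
\hgt(z)=\max_c\,(|c|+m(c)-1),
\]
with $\hgt(\emptyset)=0$. For an integer $t\ge0$, set
\[
g_t(c)=|c|+\min(m(c)-1,t)-t,\qquad G_t(z)=\max_{\mathcal F}\sum_{c\in\mathcal F}g_t(c),
\]
where $\mathcal F$ runs over the possibly empty families of disjoint chains of $z$. Let $\#_t(z)$ be the number of letters of $z$ with index greater than $t$.
\end{df}

Note that $G_t(z)=0$ if and only if $\hgt(z)\le t$. A chain of a tableau is a sequence of boxes with strictly increasing entries which moves strictly down and weakly to the left.

\begin{lem}\label{lem:Greene}
Let $u,U$ be unbarred words and $v,V$ barred words, all with positive indices, such that $UV$ has normal form $vu$. Then
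\[
\#_t(U)+\#_t(v)=G_t(uv)\qquad(t\ge0).
\]
\end{lem}

\begin{proof}
We use two facts from~\cite[Section 7.13 and Appendix 1]{Sta}. Take a finite set of points in the plane, no two on a horizontal or vertical line. Label each corner of a grid separating them by the Robinson--Schensted shape $\rho$ of the points to its south-west. By Greene's theorem, the total length of the first $k$ columns of $\rho$ is the largest size of a union of $k$ decreasing sequences of these points. Hence
\begin{equation}\label{eq:Greene}
\sum_{i>t}\rho_i=\max\sum_D(|D|-t),
\end{equation}
the maximum being over families of disjoint decreasing sequences $D$. The second fact is Fomin's local rule. If a cell contains no point and its south-west, south-east, and north-west corners carry $\rho$, $\rho+\epsilon_a$, and $\rho+\epsilon_b$, then its north-east corner carries $\rho+\epsilon_a+\epsilon_b$ if $a\ne b$, and $\rho+\epsilon_a+\epsilon_{a+1}$ if $a=b$.

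Write $u=a_1\cdots a_p$ and $v=\bar b_q\cdots\bar b_1$, and choose $K$ larger than $p+q$ and than all indices. Take the points $(x,-a_x)$ and $(-b_y,y)$. Add $K$ auxiliary points at each $(-i,-j)$ with $i,j\ge1$ and $i+j\le K$. Perturb the points slightly, so that those which shared a coordinate become increasing. For $0\le x\le p$ and $0\le y\le q$, let $\rho(x,y)$ be the shape at $(x+\frac12,y+\frac12)$. We claim that
\begin{equation}\label{eq:pad}
\sum_{i>t}\rho(x,y)_i=K_t+G_t(a_1\cdots a_x\bar b_y\cdots\bar b_1),
\end{equation}
where $K_t$ is the number of auxiliary points with $j>t$.

The non-auxiliary points of a decreasing sequence $D$, if there are any, form a chain $c$. The auxiliary points of $D$ have distinct $i$ and distinct $j$, and either all their $i$ or all their $j$ are smaller than $m(c)$. So at most $\min(m(c)-1,t)$ of them have $j\le t$, and
\[
|D|-t\le g_t(c)+\#\{\text{auxiliary points of $D$ with }j>t\}.
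\]
If $D$ has only auxiliary points, this holds with $0$ in place of $g_t(c)$. Thus Eq.~\eqref{eq:Greene} gives the inequality $\le$ in Eq.~\eqref{eq:pad}.

Conversely, the auxiliary points split into $K$ copies of each of the decreasing sequences $(-l,-1),(-l+1,-2),\dots,(-1,-l)$ with $1\le l<K$. Given a family of disjoint chains, insert into each chain $c$ its own copy with $l=m(c)-1$, or nothing if $m(c)=1$. Then add all unused copies with $l>t$ to the family. Every estimate above is now an equality, and every auxiliary point with $j>t$ is used. This proves Eq.~\eqref{eq:pad}.

A chain with only unbarred or only barred letters has distinct indices, so $g_t(c)\le\#_t(c)$. A single letter of index greater than $t$ has $g_t=1$. Hence $G_t=\#_t$ on unbarred words and on barred words, and Eq.~\eqref{eq:pad} gives
\[
\rho(x,0)=\rho(x-1,0)+\epsilon_{a_x},\qquad\rho(0,y)=\rho(0,y-1)+\epsilon_{b_y}.
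\]
Encode a path from $(0,q)$ to $(p,0)$ with steps right and down by the word whose letters have as weights the successive changes of $\rho$. The path through $(0,0)$ gives $vu$. By the local rule, pushing the path across a cell to the north-east undoes an exchange. So the path through $(p,q)$ gives $UV$, and $\rho(p,q)-\rho(0,0)=\wt(U)-\wt(v)$. Now apply Eq.~\eqref{eq:pad}.
\end{proof}

\section{Main Theorem I}\label{sec:main1}

\begin{df}
For a word $w$, let $\Phi(w)$ be the word $z$ which has its barred letters in the same positions as $w$, and for which $z^-z^+$ is the normal form of $w$.
\end{df}

The positions at which exchanges are made depend only on the positions of the bars. So $\Phi$ is a weight-preserving bijection on words. We denote its inverse by $\Psi$. On KN tableaux, $\Phi$ is the map of~\cite{Hir}; see Lemma~\ref{lem:same}.

\begin{thm}\label{thm:C}
Let $n\ge1$ and let $\lambda,\mu,\nu\in\mathcal P_n$ be arbitrary. Then $\Phi$ restricts to bijections
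\begin{align*}
\mathcal B^C(\nu)&\longrightarrow\{S\in\SST(\nu)\mid\hgt(S)\le n\},\\
\mathbf B^C(\nu)_\mu^\lambda&\longrightarrow\{S\in\mathbf N(\nu)_\mu^\lambda\mid\zeta_n\ge0,\ \hgt(S)\le n\}.
\end{align*}
\end{thm}

\begin{rem}
This determines, in every rank, the image and the fibers of the map $T\mapsto(\Phi(T)^+,\Rect(\Phi(T)^-))$ of~\cite[Theorem 4.1]{Hir}. The fiber over $(T_1,T_2)$ corresponds to those of the $c^\nu_{\eta\xi}$ skew tableaux with rectification $T_2$ which complete $T_1$ to a tableau of height at most $n$.
\end{rem}

\begin{ex}
Let $\lambda=\mu=(2,1)$ and $\nu=(2,2)$. Then $N^\lambda_{\mu\nu}=2$. The two triples, and the preimage of the second, are
\[
S_1=\sq{1}{\bar2}{2}{\bar1}\,,\qquad S_2=\sq{1}{2}{\bar2}{\bar1}\,,\qquad\Psi(S_2)=\sq{1}{3}{\bar3}{\bar1}\,.
\]
We have $\hgt(S_1)=2$, while the chain $2\,\bar2$ gives $\hgt(S_2)=3$. So $d^\lambda_{\mu\nu}(C_2)=1$, and $d^\lambda_{\mu\nu}(C_n)=2$ for $n\ge3$.
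\end{ex}

\begin{cor}\label{cor:range}
If $l(\lambda)+l(\mu)+l(\nu)\le2n+1$, then $\Phi$ maps $\mathbf B^C(\nu)_\mu^\lambda$ onto the set of all triples counted by Eq.~\eqref{eq:NL}. Conversely, if $x,y,z\le n$ and $x+y+z\ge2n+2$, then $d^\lambda_{\mu\nu}(C_n)<N^\lambda_{\mu\nu}$ for some $\lambda,\mu,\nu$ of lengths $x,y,z$.
\end{cor}

\begin{proof}
Let $S\in\mathbf N(\nu)^\lambda_\mu$ have $\zeta_n\ge0$. Its unbarred letters have index at most $l(\lambda)$, and its barred letters have index at most $l(\mu)$. Take a chain with $p$ unbarred letters, $q$ barred letters, and smallest index $m$. If $pq=0$, then $p+q+m-1\le n$. Otherwise
\[
m-1+p\le l(\lambda),\qquad m-1+q\le l(\mu),\qquad p+q\le l(\nu),
\]
and the sum of these inequalities again gives $p+q+m-1\le n$.

For the converse we may assume $x\le y$, since both numbers are symmetric in $\lambda$ and $\mu$. If $x+y+z=2h$, put $k=h-z$ and take $\lambda=(1^x)$, $\mu=(1^y)$, $\nu=(1^z)$. The column $k+1,\dots,x,\bar y,\dots,\overline{k+1}$ is a triple with $\zeta=(1^k)$ and height $h>n$. If $x+y+z$ is odd, take the column constructed for $(x-1,y,z)$ and add $(1^x)$ to both $\lambda$ and $\mu$.
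\end{proof}

The equality of the two numbers in this range can also be read off from the modification rules~\cite{Kin,KT}. Theorem~\ref{thm:C} follows from the next two propositions, because $\zeta_n$ is $\mu_n$ minus the number of letters $\bar n$ in $S$.

\begin{prp}\label{prp:Phi}
Let $T\in\mathcal B^C(\nu)$ and $S=\Phi(T)$. Then $S\in\SST(\nu)$. Moreover, $\varepsilon_i(T)=\varepsilon_i(S^-S^+)$ for $i<n$, and $\varepsilon_n(T)$ is the number of letters $\bar n$ in $S$.
\end{prp}

\begin{prp}\label{prp:Psi}
Let $S\in\SST(\nu)$. Then $\Psi(S)\in\mathcal B^C(\nu)$ if and only if $\hgt(S)\le n$.
\end{prp}

\section{Properties of $\Phi$}\label{sec:Phi}

Exchanges do not commute with $\tf_n$. The key point is that $\Phi$ nevertheless carries every arrow of type $C_n$ to an arrow of type $A_{2n-1}$.

\begin{lem}\label{lem:arrow}
Let $w$ be a word on $\mathscr C_n$ with $\tf_iw\ne0$, and let $z=\Phi(w)$. If $i<n$, then $\Phi(\tf_iw)$ is $\tf_i^-z$ or $\tf_i^+z$, according as $\tf_i$ acts on the first or the second factor of $z^-z^+$. If $i=n$, then $\Phi(\tf_nw)=\tf_nz$.
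\end{lem}

\begin{proof}
For $i<n$ this follows from Lemma~\ref{lem:move}. For $i=n$, write $w=w'\,n\,w''$ and $\tf_nw=w'\,\bar n\,w''$. The signature rule gives $\varphi_n(w')=0$ and $\varepsilon_n(w'')=0$. Let $v'U$ and $Vu''$ be the normal forms of $w'$ and $w''$, with $v',V$ barred and $U,u''$ unbarred. By Lemma~\ref{lem:move}, $U$ contains no $n$ and $V$ contains no $\bar n$. Therefore $n$ passes through $V$, and $\bar n$ passes through $U$, without changing any letter. If $vu$ is the normal form of $UV$, the normal forms of $w$ and $\tf_nw$ are thus
\[
v'\,v\,u\,n\,u''\qquad\text{and}\qquad v'\,\bar n\,v\,u\,u''.
\]
Hence $z=z'\,n\,z''$ and $\Phi(\tf_nw)=z'\,\bar n\,z''$, where $z'$ is a shuffle of $v'$ and $u$, and $z''$ is a shuffle of $v$ and $u''$. The index $n$ does not occur in $u$ or $v$. So $z'$ contains no $n$ and $z''$ contains no $\bar n$, which shows that $\tf_nz=z'\,\bar n\,z''$.
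\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:Phi}]
We have $\Phi(Y_\nu)=Y_\nu$. By Lemma~\ref{lem:arrow}, $S$ is obtained from $Y_\nu$ by type $A$ operators, so $S\in\SST(\nu)$. By Lemma~\ref{lem:move}, $\varepsilon_i(T)=\varepsilon_i(S^-S^+)$ for all $i\le n$. For $i=n$ this is the number of letters $\bar n$.
\end{proof}

We now compare $\Phi$ with the map of~\cite{Hir}. Write a column as $A\bar B$, where $A$ and $B$ are the sets of indices of its unbarred and barred letters, and put $L=A\cap B$. For the elements $l\in L$ in decreasing order, let $l^*$ be the largest integer below $l$ which is neither in $A\cup B$ nor already chosen. Let $L^*$ be the set of these integers, and put $A^*=(A\setminus L)\cup L^*$ and $B^*=(B\setminus L)\cup L^*$. In~\cite[Definition 4.1]{Hir}, the columns $x$ are treated from right to left. The operation $(A,B)\mapsto(A^*,B^*)$ is applied to the barred part of column $x$ and the unbarred parts of columns $x,x+1,\dots$ in turn.

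\begin{lem}\label{lem:same}
The normal form of $A\bar B$ is $\overline{B^*}A^*$. Consequently, $\Phi$ agrees with the map of~\cite{Hir} on KN tableaux.
\end{lem}

\begin{proof}
We use induction on $|A|$. Let $a=\max A$, and let $l$ be the largest integer $\le a$ outside $B$. Moving $a$ through $\bar B$ produces $A_1\overline{B_1}\,l$, where $A_1=A\setminus\{a\}$. Here $B_1=B$ if $l=a$, and $B_1=(B\setminus\{a\})\cup\{l\}$ otherwise.

We claim that $B^*=B_1^*$ and $A^*=A_1^*\sqcup\{l\}$. This is clear if $l=a$. If $l\notin A$, then $l=a^*$ and the remaining choices are the same for both pairs. If $l\in A$ and $l<a$, then $L$ is replaced by $(L\setminus\{a\})\cup\{l\}$; since $[l,a]\subset A\cup B$, this does not change $L^*$, and the claim holds again. Finally, $l=\max A^*$ because $(l,a]\subset B$. This completes the induction.

So each step of the map of~\cite{Hir} moves a barred block past an unbarred block by exchanges, and all the steps together produce the normal form.
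\end{proof}

\section{Properties of $\Psi$}\label{sec:Psi}

\begin{lem}\label{lem:Psi}
Let $z$ be a word with positive indices, and let $w=\Psi(z)$.
\begin{itemize}
\item[(1)] If $z=z_1z_2$ and $w=w_1w_2$ are cut at the same position, then
\[
\sum_{i>t}\wt(w_1)_i=G_t(z_1^+z_2^-)-\#_t(z^-)\qquad(t\ge0).
\]
\item[(2)] All indices in $w$ are at most $t$ if and only if $\hgt(z)\le t$.
\end{itemize}
\end{lem}

\begin{proof}
The normal forms of $w_1$ and $w_2$ are $z_1^-U$ and $Vz_2^+$, where $UV$ has normal form $z_2^-z_1^+$. All these words have positive indices. The left-hand side of (1) is $\#_t(U)-\#_t(z_1^-)$, and Lemma~\ref{lem:Greene} gives
\begin{equation}\label{eq:cut}
\#_t(U)+\#_t(z_2^-)=G_t(z_1^+z_2^-).
\end{equation}
This proves (1).

The chains of $z$ are exactly the chains of the subwords $z_1^+z_2^-$, taken over all cuts. If all indices in $w$ are at most $t$, the left-hand side of Eq.~\eqref{eq:cut} vanishes for every cut, so $\hgt(z)\le t$. Conversely, let $\hgt(z)\le t$. Then $z$ has no index above $t$, and by Eq.~\eqref{eq:cut} neither has $U$. Comparing weights, neither has $V$. An unbarred letter of $w$ is the last letter of $U$ for the cut just after it. A barred letter of $w$ is the first letter of $V$ for the cut just before it. This proves (2).
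\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:Psi}]
By Lemma~\ref{lem:Psi}(2), $w=\Psi(S)$ is a word on $\mathscr C_n$ if and only if $\hgt(S)\le n$. Suppose that this holds. Apply raising operators to $w$ until a word $w_0$ with $\varepsilon_i(w_0)=0$ for all $i\le n$ is reached. By Lemma~\ref{lem:arrow}, $S_0=\Phi(w_0)$ is connected to $S$ by type $A$ operators, so $S_0\in\SST(\nu)$. By Lemma~\ref{lem:move}, $\varepsilon_i(S_0^-S_0^+)=0$ for all $i\le n$. A word beginning with $\bar a$ has $\varepsilon_a>0$, so $S_0$ is unbarred. Hence $S_0=Y_\nu$ and $w_0=Y_\nu$, which shows that $w\in\mathcal B^C(\nu)$.
\end{proof}

\section{Main Theorem II}\label{sec:main2}

In this section, $\lambda,\mu,\nu$ are arbitrary dominant integral weights of type $B_n$, or of type $D_n$ with $n\ge2$. Spin weights are allowed. We put
\[
\kappa=(2\nu_1,\dots,2\nu_{n-1},2|\nu_n|).
\]
This is a partition whose $n$ parts, zeros included, have the same parity.

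We use the following result of Kashiwara~\cite[Theorems 3.1 and 5.1]{Kas}. Put $\gamma_i=2$ for all $i$, except that $\gamma_n=1$ in type $B_n$. There are injections
\[
\mathcal B^B(\nu)\to\mathcal B^C(2\nu),\qquad\mathcal B^D(\nu)\to\mathcal B^D(2\nu),\qquad b\mapsto\hat b,
\]
which preserve highest weight elements, double weights, multiply $\varepsilon_i$ and $\varphi_i$ by $\gamma_i$, and turn $\te_i,\tf_i$ into $\te_i^{\gamma_i},\tf_i^{\gamma_i}$. (On the spin crystal, the first map sends a sign vector to the column of length $n$ with those signs. The stated properties pass from there to tensor powers.)

\subsection{LR crystals of $B_n$-type}

For $S\in\SST(\kappa)$, let $S_{[a]}$ be the skew tableau formed by the entries of index at least $a$. Let $\sigma^{(a)}$ be the shape of $\Rect(S_{[a]})$, and let $\tau^{(a)}$ be the shape left after deleting the letters $\bar a$ from $\Rect(S_{[a]})$. Consider the condition
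\begin{itemize}
\item[(P)] For $1\le a<n$, the first $n-a$ parts of $\tau^{(a)}$ and of $\sigma^{(a+1)}$, zeros included, have the parity of $\kappa_1$.
\end{itemize}

\begin{thm}\label{thm:B}
The map $b\mapsto\Phi(\hat b)$ is a bijection
\[
\mathbf B^B(\nu)^\lambda_\mu\longrightarrow\{S\in\mathbf N(\kappa)_{2\mu}^{2\lambda}\mid\zeta_n\ge0,\ \hgt(S)\le n,\ \text{$S$ satisfies \textup{(P)}}\}.
\]
\end{thm}

Condition (P) is the integrality condition of Proctor's odd orthogonal patterns~\cite{Pro}. The computation below parallels Littelmann's description of string data by patterns~\cite{Lit}.

\begin{lem}\label{lem:parity}
A tableau $T\in\mathcal B^C(\kappa)$ is of the form $\hat b$ with $b\in\mathcal B^B(\kappa/2)$ if and only if $S=\Phi(T)$ satisfies \textup{(P)}.
\end{lem}

\begin{proof}
For $a=n,n-1,\dots,1$ in turn, perform \emph{stage $a$}: apply to $T$ the maximal powers of $\te_a,\dots,\te_{n-1},\te_n,\te_{n-1},\dots,\te_a$, in this order. We follow the effect on $S$ by Lemma~\ref{lem:arrow} and Proposition~\ref{prp:Phi}. We show inductively that after stage $a$, the tableau $\Rect(S_{[a]})$ is an unbarred highest weight tableau on the letters $a,\dots,n$, and we compute the exponents used.

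The stages before stage $a$ act by type $A$ operators inside $S_{[a+1]}$. So they do not change $\sigma=\sigma^{(a)}$, $\tau=\tau^{(a)}$, or $\alpha=\sigma^{(a+1)}$. Since type $A$ operators commute with rectification, stage $a$ can be computed on $Z=\Rect(S_{[a]})$. Put $r=n+1-a$ and rename the indices $a,\dots,n$ as $1,\dots,r$. As $\hgt(S)\le n$, the chains of $S_{[a]}$ have length at most $r$, so $l(\sigma)\le r$.

By induction, the only barred letters of $Z$ are $q=|\sigma|-|\tau|$ copies of $\bar1$, which fill the horizontal strip $\sigma/\tau$. The letters $2,\dots,r$ form a lattice word of content $\alpha$. Hence row $j$ of $\tau$ contains only the letters $j$ and $j+1$. Let $c_j$ be the number of the latter, with $c_r=0$. Counting the letters $j+1$ gives
\begin{equation}\label{eq:c}
c_j-c_{j+1}=\alpha_j-\tau_{j+1}\qquad(1\le j<r).
\end{equation}
The stage now runs as follows.
\begin{itemize}
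\item[(i)] For $j=1,\dots,r-1$, the barred word is $\bar j^{\,q}$, and each $j+1$ in row $j+1$ lies below a $j$. So $\te_j$ is applied $q+c_j$ times. It changes every $\bar j$ to $\overline{j+1}$, and every $j+1$ in row $j$ to $j$.
\item[(ii)] The operator $\te_r$ is applied $q$ times. The result is $Y_\tau$ with the strip $\sigma/\tau$ filled by $r$.
\item[(iii)] For $j=r-1,\dots,1$, the surviving letters $j+1$ are those in the first $j$ rows of the strip. So $\te_j$ is applied $\sum_{i\le j}(\sigma_i-\tau_i)$ times.
\end{itemize}
The outcome is $Y_\sigma$, which completes the induction. In particular, stage $1$ ends at $Y_\kappa$.

If $T=\hat b$, every exponent of an $\te_i$ with $i<n$ is even. Conversely, if all these exponents are even, then $T$ is obtained from $Y_\kappa$ by the operators $\tf_i^{\gamma_i}$, so it is of the form $\hat b$.

It remains to translate this condition. Suppose that $\sigma_1\equiv\dots\equiv\sigma_r\equiv\kappa_1$ modulo $2$, as is the case for $a=1$. The exponents in (iii) are even if and only if $\tau_1\equiv\dots\equiv\tau_{r-1}\equiv\kappa_1$. In that case $q\equiv\kappa_1+\tau_r$, and Eq.~\eqref{eq:c} gives
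\[
q+c_{r-1}\equiv\kappa_1+\alpha_{r-1},\qquad c_j-c_{j+1}\equiv\kappa_1+\alpha_j\quad(j\le r-2).
\]
So the exponents in (i) are then even if and only if $\alpha_1\equiv\dots\equiv\alpha_{r-1}\equiv\kappa_1$. Applying this for $a=1,\dots,n-1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $b\in\mathbf B^B(\nu)^\lambda_\mu$ if and only if $\hat b\in\mathbf B^C(\kappa)^{2\lambda}_{2\mu}$. Apply Theorem~\ref{thm:C} and Lemma~\ref{lem:parity}.
\end{proof}

\subsection{LR crystals of $D_n$-type}

Let $\iota$ interchange the letters $n$ and $\bar n$. The Kashiwara operators of type $D_n$ on words are the previous ones for $i<n$, together with $\iota\te_{n-1}\iota$ and $\iota\tf_{n-1}\iota$ for $i=n$. We realize $\mathcal B^D(2\nu)$ as the component of $Y_\kappa$ if $\nu_n\ge0$, and of $\iota Y_\kappa$ if $\nu_n<0$. Thus $\hat b$ is a word on $\mathscr C_n$.

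For $S\in\SST(\kappa)$, number the columns from the left. Let $\xi'_x$ be the number of unbarred letters in column $x$, and put $d_x=\xi'_x-\xi'_{x+1}$. Let $S\langle x,y\rangle$ be the word consisting of the unbarred letters of the columns $\ge x$, followed by the barred letters of the columns $\le y$, each in reading order.

\begin{thm}\label{thm:D}
The map $b\mapsto\Phi(\hat b)$ is a bijection from $\mathbf B^D(\nu)^\lambda_\mu$ onto the set of $S\in\mathbf N(\kappa)^{2\lambda}_{2\mu}$ which satisfy $\hgt(S)\le n$, condition \textup{(P)}, and the following.
\begin{itemize}
\item[(D1)] $G_n(S\langle x,x+1\rangle)<d_x$ whenever $1\le x<\kappa_1$ and $d_x$ is odd.
\item[(D2)] $n-\xi'_1$ is even if $\nu_n>0$, and odd if $\nu_n<0$.
\item[(D3)] $\zeta_{n-1}+\zeta_n+G_{n-2}(S\langle x+1,x\rangle)\ge0$ for $0\le x\le\kappa_1$.
\end{itemize}
\end{thm}

We first describe the words $\hat b$. They are versions of the split tableaux of~\cite{Lec}, and we include proofs in the form needed here. Group the columns of $\kappa$ into adjacent pairs, starting from the right. Paired columns have equal length. If $\kappa_1$ is odd, one column of length $n$ is left over. For a pair, let $\delta_a$ be the number of unbarred letters $\le a$ in its left column minus the corresponding number in its right column. Semistandardness gives $\delta_a\ge0$.

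\begin{df}
A tableau $T\in\SST(\kappa)$ is \emph{split} if no column contains an index twice and, for each pair, the two columns have the same set of indices and $\delta_a=0$ for every $a\le n$ outside this set. A \emph{full rectangle} in $T$ is a block of $r\ge1$ consecutive rows in two adjacent columns whose $2r$ entries all have index greater than $n-r$. It is \emph{odd} if it contains an odd number of barred letters.
\end{df}

\begin{lem}\label{lem:split}
The split tableaux are exactly the $\hat b$ with $b\in\mathcal B^B(\kappa/2)$.
\end{lem}

\begin{proof}
Split tableaux lie in $\mathcal B^C(\kappa)$, and $Y_\kappa$ is split. So it suffices to show that $\varepsilon_i$ is even on split tableaux for $i<n$, and that $\te_i^2,\tf_i^2$ $(i<n)$, $\te_n$, and $\tf_n$ send split tableaux to split tableaux or to $0$. Semistandardness is automatic. The claim for $\te_n,\tf_n$ is clear, since they only add or remove a bar on a letter of index $n$.

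Let $i<n$, and consider a pair or the leftover column. If both indices $i,i+1$ occur, each column has reduced signature $++$, $--$, or empty. Changing both letters of one column preserves its indices and affects only $\delta_i$.

If exactly one of the two indices occurs, we have a pair with $\delta_i=0$. If this index appears as the same letter in both columns, then $\delta_{i+1}=0$ and the signature is $++$ or $--$; changing both letters affects no $\delta_a$. Otherwise $\delta_{i-1},\delta_{i+1}\ge0$ force the two letters, in reading order, to be $i,\bar i$ or $\overline{i+1},i+1$, and their signs cancel.

Thus the signature of $T$ reduces to a concatenation of doubled signs. So $\varepsilon_i(T)$ is even, and $\te_i^2$ or $\tf_i^2$ changes one such double, which keeps the tableau split.
\end{proof}

\begin{lem}\label{lem:rect}
Let $T$ be split. Then $T$ has no odd full rectangle if and only if $S=\Phi(T)$ satisfies \textup{(D1)}. This property is preserved by $\te_i^2$ and $\tf_i^2$ for $i<n$.
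\end{lem}

\begin{proof}
The numbers $d_x$ are the same for $T$ and $S$. Fix $x$. Let $A$ be the unbarred part of column $x$ of $T$ and $\bar B$ the barred part of column $x+1$, so that $\bar BA$ is a factor of the word $T$. Put
\[
s_t=\#_{t-1}(A)+\#_{t-1}(\bar B)-(n+1-t),\qquad k_x=\max_{1\le t\le n+1}s_t.
\]

\textbf{(i).} Columns $x,x+1$ contain an odd full rectangle if and only if $d_x$ is odd and $k_x\ge d_x$.

Put $t=n+1-r$. A full rectangle with $r$ rows contains all letters of index $\ge t$ in both columns. The entries above it are unbarred and those below it are barred. So its number of barred letters has the parity of $d_x$, and $s_t=d_x$. Conversely, suppose that $s_t\ge d_x\ge1$. Then both $A$ and $\bar B$ contain letters of index $\ge t$. Consider the rows from the top such letter of $A$ to the bottom such letter of $\bar B$. There are $r+s_t-d_x\ge r$ of them, and by semistandardness all entries of the two columns in these rows have index $\ge t$. No index is repeated in a column, so there are exactly $r$ rows, and they form a full rectangle.

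\textbf{(ii).} For $i<n$, the operators $\te_i,\tf_i$ preserve $d_x$ and $k_x$.

They do not move bars, and among the $s_t$ they can change only $s_{i+1}$. If $s_{i+1}>\max(s_i,s_{i+2})$, then $i+1\in A\cap B$ and $i\notin A\cup B$. In that case $\bar BA$ has signature $+-$, and neither operator acts on it. Hence, whenever this factor is changed, $s_{i+1}\le\max(s_i,s_{i+2})$ both before and after the change.

\textbf{(iii).} We have $k_x=G_n(S\langle x,x+1\rangle)$.

Every nonempty subword of $A\bar B$ is a chain, with $g_n(c)=|c|-(n+1-m(c))$. Merging two chains increases the sum of the values $g_n$, so $G_n(A\bar B)=k_x$. Let $UV$, with $U$ unbarred and $V$ barred, have normal form $\bar BA$. By Lemma~\ref{lem:Greene}, $\#_n(U)=k_x$. Replace the factor $\bar BA$ of $T$ by $UV$. The new word still has normal form $S^-S^+$. Lemma~\ref{lem:Psi}(1), applied to its cut between $U$ and $V$, gives $\#_n(U)=G_n(S\langle x,x+1\rangle)$.

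The lemma follows from (i), (ii), and (iii).
\end{proof}

\begin{lem}\label{lem:Dimage}
The words $\hat b$ with $b\in\mathcal B^D(\nu)$ are exactly the split tableaux which have no odd full rectangle and satisfy \textup{(D2)}.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the set of split tableaux without an odd full rectangle, and let $T\in\mathcal D$. No row of $T$ contains both $n$ and $\bar n$, since this would give an odd full rectangle with $r=1$. Hence $\iota T$ is semistandard, and so it is split. A full rectangle contains exactly two letters of index $n$, so $\iota T\in\mathcal D$. By Lemmas~\ref{lem:split} and~\ref{lem:rect}, $\mathcal D\sqcup\{0\}$ is therefore stable under the squares of all operators of type $D_n$, and all $\varepsilon_i$ of type $D_n$ are even on $\mathcal D$. In particular, these squares raise any $T\in\mathcal D$ to a highest weight word in $\mathcal D$.

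We claim that the highest weight words in $\mathcal D$ are $Y_\kappa$ and $\iota Y_\kappa$. Let $T$ be one. Applying $\iota$ if necessary, assume that its first letter of index $n$, if any, is unbarred. Suppose that $T$ has a barred letter, and let $\bar a$ be the first. The letters before it form an unbarred highest weight tableau of straight shape, whose first column $1,\dots,h$ lies directly above $\bar a$. No index is repeated in a column, so $a>h$. If $a<n$, then $\varepsilon_a(T)>0$. If $a=n$, our assumption is contradicted. So $T$ is unbarred and equals $Y_\kappa$.

Thus $\mathcal D$ is generated from $Y_\kappa$ and $\iota Y_\kappa$ by the squares. If $\nu_n=0$, these two tableaux coincide and we are done. Otherwise the first column always contains exactly one letter of index $n$. The parity of its number $n-\xi'_1$ of barred letters is reversed by $\iota$ and preserved by $\tf_i^2$ for $i<n$, hence also by $\iota\tf_{n-1}^2\iota$. So (D2) selects the required component.
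\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:C} and Lemmas~\ref{lem:parity}, \ref{lem:split}, \ref{lem:rect}, and~\ref{lem:Dimage}, the map $b\mapsto S=\Phi(\hat b)$ is a bijection from $\mathcal B^D(\nu)$ onto the set of $S\in\SST(\kappa)$ satisfying $\hgt(S)\le n$, (P), (D1), and (D2). By Proposition~\ref{prp:Phi}, the conditions on $\wt(b)$ and on $\varepsilon_i(b)$ for $i<n$ say exactly that $S\in\mathbf N(\kappa)^{2\lambda}_{2\mu}$.

In the $n$-signature of type $D_n$, the letters $n-1,n$ have sign $+$ and $\bar n,\overline{n-1}$ have sign $-$. Hence $\varepsilon_n(b)\le\mu_{n-1}+\mu_n$ if and only if
\[
2\mu_{n-1}+2\mu_n+\wt(w)_{n-1}+\wt(w)_n\ge0
\]
for every prefix $w$ of $\hat b$. In each column the signs $+$ precede the signs $-$. So it suffices to test the prefixes formed by the columns $>x$, for $0\le x\le\kappa_1$. By Lemma~\ref{lem:Psi}(1) with $t=n-2$, these inequalities are (D3).
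\end{proof}

\begin{ex}
Let $n=3$ and $\lambda=\mu=\nu=(1,1,0)$. The set $\mathbf N(\kappa)^{2\lambda}_{2\mu}$ consists of
\[
\sq{1}{\bar2}{2}{\bar1}\,,\quad\sq{2}{2}{\bar2}{\bar2}\,,\quad\sq{2}{\bar3}{3}{\bar2}\,,\quad\sq{2}{3}{\bar3}{\bar2}\,,\quad\sq{3}{3}{\bar3}{\bar3}\,.
\]
The last two have height $4$. The first violates (P), since $\tau^{(1)}=(2,1)$. The second and third have height $3$ and satisfy (P), with $\zeta=(2,0,0)$ and $\zeta=(2,1,-1)$. Only the second has $\zeta_3\ge0$, while both satisfy (D1)--(D3). So $d^\lambda_{\mu\nu}(B_3)=1$ and $d^\lambda_{\mu\nu}(D_3)=2$.
\end{ex}

\subsection{Comparison of the three types}

Finally we determine, in terms of the sum of the three lengths, how far the LR crystals themselves coincide. We use the KN tableaux of types $B_n$ and $D_n$~\cite{KN,N}, whose definitions are listed in~\cite[Section 9]{Hir}. The KN tableaux of type $B_n$ without the letter $0$ are those of type $C_n$. Types $C_n$ and $D_n$ have the same KN tableaux without letters of index $n$. A tableau of weight $\lambda-\mu$ lies in the LR crystal exactly when $\mu+\wt(w)$ is dominant for every prefix $w$, and has positive last coordinate whenever a letter $0$ is read.

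\begin{prp}
Let $\lambda,\mu,\nu\in\mathcal P_n$ and $\ell=l(\lambda)+l(\mu)+l(\nu)$. Assume $n\ge3$ in type $D_n$.
\begin{itemize}
\item[(1)] We have $\mathbf B^B(\nu)^\lambda_\mu=\mathbf B^C(\nu)^\lambda_\mu$ if $\ell\le2n$, and $\mathbf B^D(\nu)^\lambda_\mu=\mathbf B^C(\nu)^\lambda_\mu$ if $\ell\le2n-1$.
\item[(2)] The multiplicity can exceed $N^\lambda_{\mu\nu}$ for $\ell=2n+1$ in type $B_n$, and for $\ell=2n$ in type $D_n$.
\item[(3)] Let $\nu=(1,1)$ and $k\ge1$. No single map $\mathcal B^D(\nu)\to\SST(k\nu)$ sends $\mathbf B^D(\nu)^\lambda_\mu$ into $\{S\in\mathbf N(k\nu)^{k\lambda}_{k\mu}\mid\zeta_n\ge0\}$ for all $\lambda,\mu\in\mathcal P_n$.
\end{itemize}
\end{prp}

\begin{proof}
(1) Let $T$ lie in one of the three LR crystals, and suppose that $\mu+\wt(w)$ has nonzero last coordinate for some prefix $w$. The rows $l(\mu)+1,\dots,n$ are created in this order within $w$, and the rows $n,\dots,l(\lambda)+1$ are emptied in this order afterwards. The letters responsible are strictly increasing, except that in type $D_n$ the two of index $n$ are $n$ and $\bar n$ in either order; these cannot share a row in that type. So all these letters lie in different rows of $T$, and $\ell\ge2n$. If $w$ ends with the letter $0$, that letter occupies one more row, and $\ell\ge2n+1$. Thus no $0$ occurs when $\ell\le2n$, and the last coordinate stays zero when $\ell\le2n-1$. The facts recalled above now give (1).

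(2) In type $B_n$, take $\lambda=\mu=(1^n)$ and $\nu=(1)$. The letter $0$ gives multiplicity $1$, whereas $N^\lambda_{\mu\nu}=0$. In type $D_n$, take $\nu=(1,1)$. The elements of weight zero in the adjoint crystal $\mathcal B^D(\nu)$ are $b_1,\dots,b_n$, where $\varepsilon_i(b_j)$ is $1$ for $i=j$ and $0$ otherwise. For $\lambda=\mu=(1^{n-1})$ the LR crystal is $\{b_{n-1},b_n\}$, whereas $N^\lambda_{\mu\nu}=1$.

(3) The element $b_n$ lies in $\mathbf B^D(\nu)^\mu_\mu$ both for $\mu=(1^n)$ and for $\mu=(1^{n-1})$. Let $S$ be its image. The first choice forces $\varepsilon_i(S^-S^+)=0$ for all $i<n$, and the second forbids the letter $\bar n$. Hence $S^-$ is empty, which contradicts $\wt(S)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
A. Berenstein and A. Zelevinsky,
Tensor product multiplicities, canonical bases and totally positive varieties,
\textit{Invent. Math.} \textbf{143} (2001), 77--128.

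\bibitem{CDDSY}
W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley, and C. H. Yan,
Crossings and nestings of matchings and partitions,
\textit{Trans. Amer. Math. Soc.} \textbf{359} (2007), 1555--1575.

\bibitem{Fro}
A. Frohmader,
Graded multiplicities in the Kostant--Rallis setting,
arXiv:2312.11295.

\bibitem{F}
W. Fulton,
``Young tableaux,''
Cambridge Univ. Press, (1997).

\bibitem{Hir}
T. Hiroshima,
Crystal interpretation of a formula on the branching rule of types $B_n$, $C_n$, and $D_n$,
arXiv:1602.00181.

\bibitem{JK}
I.-S. Jang and J.-H. Kwon,
Flagged Littlewood--Richardson tableaux and branching rule for classical groups,
arXiv:1908.11041.

\bibitem{Kas}
M. Kashiwara,
Similarity of crystal bases,
\textit{Contemp. Math.} \textbf{194} (1996), 177--186.

\bibitem{KN}
M. Kashiwara and T. Nakashima,
Crystal graphs for representations of the $q$-analogue of classical Lie algebras,
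\textit{J. Algebra} \textbf{165} (1994), 295--345.

\bibitem{Kin}
R. C. King,
Modification rules and products of irreducible representations of the unitary, orthogonal, and symplectic groups,
\textit{J. Math. Phys.} \textbf{12} (1971), 1588--1598.

\bibitem{KT}
K. Koike and I. Terada,
Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$,
\textit{J. Algebra} \textbf{107} (1987), 466--511.

\bibitem{Kwo}
J.-H. Kwon,
Combinatorial extension of stable branching rules for classical groups,
\textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 6125--6152.

\bibitem{Lec}
C. Lecouvey,
Schensted-type correspondences and plactic monoids for types $B_n$ and $D_n$,
\textit{J. Algebraic Combin.} \textbf{18} (2003), 99--133.

\bibitem{LL}
C. Lecouvey and C. Lenart,
Combinatorics of generalized exponents,
\textit{Int. Math. Res. Not.} (2020), 4942--4992.

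\bibitem{Lee}
S. J. Lee,
Crystal structure on King tableaux and semistandard oscillating tableaux,
arXiv:1910.04459.

\bibitem{Lit}
P. Littelmann,
Cones, crystals, and patterns,
\textit{Transform. Groups} \textbf{3} (1998), 145--179.

\bibitem{N}
T. Nakashima,
Crystal base and a generalization of the Littlewood--Richardson rule for the classical Lie algebras,
\textit{Comm. Math. Phys.} \textbf{154} (1993), 215--243.

\bibitem{Oka}
S. Okada,
Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux,
arXiv:1606.02375.

\bibitem{Pro}
R. A. Proctor,
Young tableaux, Gelfand patterns, and branching rules for classical groups,
\textit{J. Algebra} \textbf{164} (1994), 299--360.

\bibitem{SS}
B. E. Sagan and R. P. Stanley,
Robinson--Schensted algorithms for skew tableaux,
\textit{J. Combin. Theory Ser. A} \textbf{55} (1990), 161--193.

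\bibitem{Sta}
R. P. Stanley,
``Enumerative combinatorics, Vol. 2,'' with an appendix by S. Fomin,
Cambridge Univ. Press, (1999).

\bibitem{Sun}
S. Sundaram,
``On the combinatorics of representations of $Sp(2n,\mathbb C)$,''
Ph.D. thesis, MIT, (1986).

\end{thebibliography}
\end{document}
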